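\documentclass[11pt, reqno]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\newcommand{\Vo}{V^{\circ}}
\newcommand{\Tv}{\vec{\mathsf T}}
\newcommand{\ts}{\mathsf t}

\title{A short proof of the local weak limit of the minimum spanning arborescence in the complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Bagchi and Ray: the minimum spanning arborescence of the complete graph converges locally to the Poisson$(1)$ Galton--Watson tree conditioned to survive, with its edges oriented towards infinity. The proof uses no algorithm for finding the arborescence and no property of exponential weights. It applies to i.i.d.\ weights with any continuous law, and so also confirms a conjecture of Bagchi and Ray. The main step is a symmetry argument showing that a given vertex uses its cheapest outgoing edge with probability at least $1-2n^{-1/2}\log n$.
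\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

For the minimum spanning tree of the randomly weighted complete graph, both the total weight \cite{Frieze} and the local geometry \cite{AB} are well understood. Less is known about its oriented analogue, the minimum spanning arborescence (\textbf{MSA}). Ray and Sen \cite{RS} began the study of its geometry and showed that its law can depend on the law of the weights. Bagchi and Ray \cite{BR} then found its local weak limit in the complete graph with exponential weights, and conjectured the same limit for other continuous weights. In this article we give an elementary proof of their theorem, which covers the conjecture with no extra work.

Let $n\ge 3$ and $V=\{1,\dots,n\}$. Fix a \textbf{boundary} vertex $\partial\neq 1$ and put $\Vo=V\setminus\{\partial\}$. The oriented edges $(u,v)$, $u\ne v$, carry i.i.d.\ real weights $W(u,v)$ whose law is \textbf{continuous}, meaning that it has no atoms. A \textbf{map} is a function $f:\Vo\to V$ without fixed points. We identify it with the oriented graph on $V$ with edges $(v,f(v))$, and its weight is $W(f)=\sum_{v\in \Vo}W(v,f(v))$. The \textbf{$f$-path} from $v$ is the sequence $v,f(v),f(f(v)),\dots$, stopped if it reaches $\partial$.

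\begin{defn}
A \textbf{spanning arborescence} is a map $f$ such that every $f$-path reaches $\partial$. The MSA is the spanning arborescence $M=M_n$ of least weight.
\end{defn}

By continuity, distinct maps almost surely have distinct weights. We work on this event throughout, so the MSA is unique.

To construct the limit, start with an infinite path $1=s_0\to s_1\to s_2\to\cdots$, called the \textbf{spine}. Make each $s_i$ the ancestor of an independent Poisson$(1)$ Galton--Watson tree whose edges point from child to parent, and call the result $\Tv$. Without its orientation, this is the Poisson$(1)$ Galton--Watson tree conditioned to survive, which is also the local limit of the uniform random tree \cite{Grimmett}.

\begin{thm}\label{thm:main}
Let the weights be i.i.d.\ with any continuous law, which may depend on $n$. Then $(M_n,1)$ converges weakly to $(\Tv,1)$ in the local topology of rooted oriented graphs.
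\end{thm}

The case of Exponential$(1)$ weights is \cite[Theorem 1.1]{BR}, and the case of a fixed continuous law on $(0,\infty)$ is \cite[Conjecture 6.1]{BR}. The proof in \cite{BR}, which is the only earlier one we know, runs the Chu--Liu--Edmonds--Bock algorithm \cite{CL,Edmonds,Bock} in three stages. It follows the nested cycles that the algorithm contracts, using the memoryless property of the weights. We use none of the results of \cite{BR}.

\subsection{The heuristic behind Theorem \ref{thm:main}}

Let $U(v)$ be the head of the cheapest edge leaving $v\in\Vo$. Then $U$ is a uniformly random map: the $U(v)$ are independent, and $U(v)$ is uniform on $V\setminus\{v\}$. As explained in \cite[Section 1.1]{BR}, $U$ looks locally like $\Tv$. The difficulty is to show that turning $U$ into the optimal arborescence does not disturb a typical neighbourhood.

The comparison with $U$ has a longer history in the study of the \emph{weight} of the MSA. Hansen \cite{Hansen}, extending work of McDiarmid \cite{McD} on branchings, used random mappings to prove limit laws when the boundary is not prescribed. Frieze and Tkocz \cite{FT}, and recently Bagchi, de la Fuente and Krishnan \cite{BFK}, bound the optimal weight by repairing a random mapping into a cheap arborescence. To pass from such a bound to the \emph{edges} of $M$, one would have to compare the cost of the repair with the gaps between the two smallest weights at each vertex. Both quantities depend on the weight law. We estimate neither, and prove directly that
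\begin{equation}\label{eq:key}
\P\big(M(1)\ne U(1)\big)\le \frac{2\log n}{\sqrt n}.
\end{equation}

\subsection{Outline of the proof}

Follow the cheapest edges from $1$. This visits a set $F$ and typically ends in a cycle $C$ whose length is of order $\sqrt n$. For $u\in F$, consider the least cost of leaving $F$ from $u$, never to return, while also providing outgoing edges for all vertices outside $F$. In Section \ref{sec:reroute} we show that if $M(1)\ne U(1)$, then this cost is smaller for $1$ than for every other vertex of $C$. But these costs are conditionally i.i.d., so this has conditional probability at most $1/|C|$. In Section \ref{sec:bad} we deduce \eqref{eq:key}. This argument is the new part of the article. A related symmetry appears in \cite[Section 4.2]{BR}, where the edge leaving a contracted vertex has a uniformly distributed tail.

Section \ref{sec:local-analysis} derives the theorem from \eqref{eq:key} using two standard facts, which we prove in full. The first is that $U$ converges locally to $\Tv$; see \cite{Grimmett,Aldous} for trees and \cite[Proposition 4]{Contat} for mappings with given degrees. The second is that changing $o(n)$ edges does not affect the local limit.

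\subsection{Local topology}

Distances in an oriented graph $G$ ignore the orientations. For $r\ge1$, let $B_G(x,r)$ be the oriented graph, rooted at $x$, formed by the edges having an endpoint at distance less than $r$ from $x$. The vertices at distance less than $r$ are its \textbf{inner} vertices. If $G$ is a tree, as $M$ and $\Tv$ are, this is the usual ball of radius $r$. Write $\simeq$ for an isomorphism preserving the root and the orientations. Theorem \ref{thm:main} asserts that
\begin{equation}\label{eq:goal}
\P\big(B_{M}(1,r)\simeq \ts\big)\longrightarrow \P\big(B_{\Tv}(1,r)\simeq \ts\big)
\end{equation}
for every $r\ge 1$ and every finite rooted oriented graph $\ts$.

\section{Rerouting the MSA}\label{sec:reroute}

This section is deterministic. As in the first step of the algorithm of \cite{CL,Edmonds,Bock}, define the \textbf{reduced weights}
\[
w(u,v)=W(u,v)-W(u,U(u)),\qquad u\in\Vo .
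\]
They are nonnegative and vanish exactly on the edges of $U$. The reduced weight of a set of edges is the sum over its members. Since $w(f)=W(f)-W(U)$ for every map $f$, the MSA is also the unique spanning arborescence minimizing $w$.

Let $F$ be the set of vertices on the $U$-path from $1$. If $\partial\notin F$, this path ends by going around a cycle forever. We write $C\subseteq F$ for the vertex set of that cycle, so that $|C|\ge2$.

\begin{lemma}\label{lem:noreturn}
If $M(1)\ne U(1)$, then the $M$-path from $M(1)$ avoids $F$. In particular, $\partial\notin F$.
\end{lemma}

\begin{proof}
Let $u$ be the last vertex of $F$ on the $M$-path from $1$. Since $M$-paths do not repeat vertices, it suffices to show that $u=1$. Suppose not, and let $1=v_0,v_1,\dots,v_i=u$ be the $U$-path from $1$ up to its first visit to $u$. Let $f$ be the map equal to $U$ on $\{v_0,\dots,v_{i-1}\}$ and to $M$ elsewhere.

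The $M$-path from $u$ meets $F$ only at $u$, so it is also an $f$-path. Hence the $f$-path from each $v_j$ passes through $u$ and reaches $\partial$. Any other $f$-path follows $M$ until it reaches $\partial$ or some $v_j$. Thus $f$ is a spanning arborescence. But $w(f)\le w(M)-w(1,M(1))<w(M)$, a contradiction.
\end{proof}

We now define the cost of leaving a nonempty set $S\subseteq \Vo$. An \textbf{$S$-forest} $\varphi$ is a choice of one outgoing edge at each vertex of $\Vo\setminus S$, such that following these edges from any vertex leads to $S\cup\{\partial\}$, where we stop. For $y\in V\setminus S$ and $u\in S$, put
\begin{align}
c_S(y)&=\min\{w(\varphi):\ \varphi \text{ is an $S$-forest whose path from $y$ ends at }\partial\},\notag\\
Z_S(u)&=\min_{y\in V\setminus S}\big(w(u,y)+c_S(y)\big).\label{eq:Z}
\end{align}
The first minimum is over a nonempty set, since every vertex of $\Vo\setminus S$ may point to $\partial$. Note that \emph{$c_S$ depends only on the weights of edges with tail outside $S$}.

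\begin{lemma}\label{lem:best}
If $M(1)\ne U(1)$, then $Z_F(1)<Z_F(u)$ for every $u\in C\setminus\{1\}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:noreturn}, $F\subseteq\Vo$, the vertex $M(1)$ lies outside $F$, and the restriction of $M$ to $\Vo\setminus F$ is an $F$-forest whose path from $M(1)$ ends at $\partial$. Since reduced weights are nonnegative,
\[
Z_F(1)\le w(1,M(1))+c_F(M(1))\le w(M).
\]
Now fix $u\in C\setminus\{1\}$, and choose $y$ and $\varphi$ attaining $Z_F(u)$. Define a map $f$ by
\[
f=\varphi\ \text{ on }\Vo\setminus F,\qquad f(u)=y,\qquad f=U\ \text{ on }F\setminus\{u\}.
\]
Every $U$-path started in $F$ stays in $F$ and visits $u$, because $u\in C$. So every $f$-path started in $F$ reaches $u$, steps to $y$, and follows $\varphi$ to $\partial$. Every other $f$-path reaches $F$ or $\partial$. Thus $f$ is a spanning arborescence, and $w(f)=Z_F(u)$. Finally, $f(1)=U(1)\ne M(1)$, so $f\ne M$ and $w(M)<Z_F(u)$.
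\end{proof}

\section{Analysis of the local structure}\label{sec:local-analysis}

Fix $r\ge1$ and a possible value $\ts$ of $B_{\Tv}(1,r)$. Suppose $\ts$ has $k\ge 2$ vertices, of which $m$ are inner. Each vertex of $\ts$ has exactly one outgoing edge in $\ts$, except for the spine vertex $s_r$, which has none and is not inner.

\begin{lemma}\label{lem:U}
As $n\to\infty$, $\P(B_U(1,r)\simeq\ts)\to\P(B_{\Tv}(1,r)\simeq\ts)$.
\end{lemma}

\begin{proof}
Let $a$ be the number of automorphisms of the rooted oriented tree $\ts$. We show that the limit and the right-hand side both equal $e^{-m}/a$.

There are $(1+o(1))n^{k-1}/a$ copies of $\ts$ with vertices in $V$ and root $1$ in which $\partial$ is not the tail of an edge. The ball $B_U(1,r)$ equals a given copy exactly when $U$ contains its $k-1$ edges and none of the remaining $n-k$ vertices of $\Vo$ points to one of its $m$ inner vertices. Hence
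\[
\P(B_U(1,r)\simeq\ts)=(1+o(1))\,\frac{n^{k-1}}{a}\cdot\frac1{(n-1)^{k-1}}\Big(1-\frac m{n-1}\Big)^{n-k}\longrightarrow\frac{e^{-m}}a .
\]

For $\Tv$, let $d_v$ be the number of children of an inner vertex $v$ of $\ts$, not counting a predecessor on the spine. Regard the Galton--Watson trees in $\Tv$ as ordered trees. Each ordered version of $\ts$ then occurs with probability $\prod_v e^{-1}/d_v!$. The automorphisms of $\ts$ fix the spine and act freely on the $\prod_v d_v!$ ways to order the children, so there are $a^{-1}\prod_v d_v!$ ordered versions. Multiplying gives $e^{-m}/a$.
\end{proof}

For a map $f$, let $Q(f)$ be the number of $x\in\Vo$ with $B_f(x,r)\simeq\ts$.

\begin{lemma}\label{lem:stable}
If two maps $f$ and $g$ differ at $d$ vertices, then $|Q(f)-Q(g)|\le 3k^rd$.
\end{lemma}

\begin{proof}
Let $A$ consist of the vertices $v$, $f(v)$, $g(v)$ for all $v$ with $f(v)\ne g(v)$, so that $|A|\le 3d$. A vertex outside $A$ has the same incident edges in $f$ and in $g$. So if $B_f(x,r)\simeq\ts$ but $B_g(x,r)\not\simeq\ts$, some inner vertex $z$ of $B_f(x,r)$ lies in $A$. Then $z$ is joined to $x$ in $f$, ignoring orientations, by a path of length less than $r$ consisting of inner vertices. These vertices have degree at most $k$ in $f$. At most $1+k+\dots+k^{r-1}\le k^r$ paths of length less than $r$ start at a given $z$ and use only vertices of degree at most $k$. Hence there are at most $3k^rd$ such $x$, and $Q(f)-Q(g)\le 3k^rd$. Exchanging $f$ and $g$ completes the proof.
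\end{proof}

It remains to control the bad event that vertex $1$ does not use its cheapest edge.

\begin{prop}\label{prop:bad}
For all $n\ge3$ and every continuous weight law, $\P(M(1)\ne U(1))\le 2n^{-1/2}\log n$.
\end{prop}

We prove this in Section \ref{sec:bad}, after deducing the theorem from it.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:stable} to $M$ and $U$, take expectations, and divide by $n-1$. The joint law of $(M,U)$ is invariant under permutations of $\Vo$, so we obtain
\[
\big|\P(B_M(1,r)\simeq\ts)-\P(B_U(1,r)\simeq\ts)\big|\le 3k^r\,\P(M(1)\ne U(1)).
\]
By Proposition \ref{prop:bad} and Lemma \ref{lem:U}, \eqref{eq:goal} holds for every possible value $\ts$ of $B_{\Tv}(1,r)$. There are countably many such values and their limiting probabilities sum to $1$. Hence the probability of any other $\ts$ tends to $0$, and \eqref{eq:goal} holds for it too.
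\end{proof}

\section{The bad event is unlikely}\label{sec:bad}

\begin{lemma}\label{lem:symmetry}
We have $\P(M(1)\ne U(1))\le \E\big[\,|C|^{-1}\,;\ \partial\notin F\,\big]$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:noreturn}, the bad event forces $\partial\notin F$. Fix a possible $U$-path from $1$ that avoids $\partial$. Let $S$ be its vertex set, $g(u)\in S$ the successor of $u\in S$ along it, and $\Gamma$ the vertex set of its cycle. The event that this path occurs is
\[
\mathcal E=\bigcap_{u\in S}\{U(u)=g(u)\},
\]
and on $\mathcal E$ we have $F=S$ and $C=\Gamma$.

Call $(W(u,v))_{v\ne u}$ the \textbf{row} of $u$. The rows are independent, and $\{U(u)=g(u)\}$ depends only on the row of $u$. So the rows remain independent given $\mathcal E$. Moreover, the conditional law of the vector
\[
\big(w(u,y)\big)_{y\in V\setminus S}
\]
is the same for all $u\in S$. Indeed, since $g(u)\in S$, it is the law of $(X_i-X_0)_{1\le i\le n-|S|}$ given that $X_0$ is the smallest of $n-1$ independent weights $X_0,\dots,X_{n-2}$.

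Now condition also on the rows of all vertices outside $S$. This fixes $c_S$, so by \eqref{eq:Z} the variables $Z_S(u)$, $u\in S$, are conditionally i.i.d. At most one of the variables $Z_S(u)$, $u\in\Gamma\cup\{1\}$, is strictly smaller than all the others, and each is equally likely to be so. By Lemma \ref{lem:best},
\[
\P(M(1)\ne U(1)\mid\mathcal E)\le\frac1{|\Gamma\cup\{1\}|}\le\frac1{|\Gamma|}.
\]
Multiplying by $\P(\mathcal E)$ and summing over the possible paths proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bad}]
Put $N=n-1$ and let $2\le j\le\ell\le N$. A path with $\partial\notin F$, $|F|=\ell$ and $|C|=j$ is specified by listing, in order, its $\ell-1$ vertices other than $1$. Each of its $\ell$ edges belongs to $U$ with probability $1/N$, independently. Hence
\[
\P(\partial\notin F,\ |F|=\ell,\ |C|=j)=\frac1N\prod_{i=1}^{\ell-1}\Big(1-\frac iN\Big)\le\frac1N\,e^{-(\ell-1)^2/(2N)} .
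\]
Summing over $\ell$ and $j$ and using Lemma \ref{lem:symmetry},
\[
\P(M(1)\ne U(1))\le\Big(\sum_{j=2}^N\frac1j\Big)\,\frac1N\int_0^\infty e^{-x^2/(2N)}\,dx\le\sqrt{\frac{\pi}{2N}}\,\log N\le\frac{2\log n}{\sqrt n},
\]
where the last step uses $2N\ge n$.
\end{proof}

\section{Open problems}\label{sec:open}

By Proposition \ref{prop:bad}, the expected number of vertices at which $M$ and $U$ differ is at most $2\sqrt n\log n$. On the other hand, they differ at least once on each cycle of $U$.

\begin{question}
What is the order of this expectation for Exponential$(1)$ weights? How large can it be over all continuous weight laws?
\end{question}

The proof of Lemma \ref{lem:symmetry} relies on all vertices of $F$ having the same neighbours outside $F$. It therefore does not apply as it stands to the Erd\H{o}s--R\'enyi graphs, tori and expanders of \cite[Question 6.2]{BR}.

\begin{question}
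On a sequence of connected regular graphs with degree tending to infinity, do $M$ and $U$ agree at a uniformly chosen vertex with probability tending to $1$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AB} L.~Addario-Berry. The local weak limit of the minimum spanning tree of the complete graph. arXiv:1301.1667, 2013.

\bibitem{Aldous} D.~Aldous. Asymptotic fringe distributions for general families of random trees. \emph{Ann. Appl. Probab.}, 1(2):228--266, 1991.

\bibitem{BFK} S.~Bagchi, P.~de~la Fuente, and K.~Krishnan. Central limit theorem for the weight of the minimum spanning arborescence on the complete directed graph. arXiv:2611.00698, 2026.

\bibitem{BR} S.~Bagchi and G.~Ray. The local weak limit of the minimum spanning arborescence in the complete graph. arXiv:2607.25428, 2026.

\bibitem{Bock} F.~Bock. An algorithm to construct a minimum directed spanning tree in a directed network. In \emph{Developments in Operations Research}. Gordon and Breach, 1971.

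\bibitem{CL} Y.~J. Chu and T.~H. Liu. On the shortest arborescence of a directed graph. \emph{Sci. Sinica}, 14:1396--1400, 1965.

\bibitem{Contat} A.~Contat. Parking on trees with a (random) given degree sequence and the frozen configuration model. arXiv:2312.04472, 2023.

\bibitem{Edmonds} J.~Edmonds. Optimum branchings. \emph{J. Res. Nat. Bur. Standards Sect. B}, 71B:233--240, 1967.

\bibitem{Frieze} A.~M. Frieze. On the value of a random minimum spanning tree problem. \emph{Discrete Appl. Math.}, 10:47--56, 1985.

\bibitem{FT} A.~Frieze and T.~Tkocz. A randomly weighted minimum arborescence with a random cost constraint. arXiv:1907.03375, 2019.

\bibitem{Grimmett} G.~R. Grimmett. Random labelled trees and their branching networks. \emph{J. Austral. Math. Soc. Ser. A}, 30:229--237, 1980.

\bibitem{Hansen} J.~C. Hansen. Limit laws for the optimal directed tree with random costs. \emph{Combin. Probab. Comput.}, 6:315--335, 1997.

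\bibitem{McD} C.~McDiarmid. On the greedy algorithm with random costs. \emph{Math. Programming}, 36:245--255, 1986.

\bibitem{RS} G.~Ray and A.~Sen. Minimal spanning arborescence. arXiv:2401.13238, 2024.

\end{thebibliography}
\end{document}
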